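\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\vV}{\mathcal{V}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\spr}{sp}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ext}{Ext}

\title[Termination of d-critical flips]{Termination of d-critical flips and attractor flows in Calabi-Yau 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every minimal model program of projective d-critical loci, in the sense of Toda, terminates. There is no restriction on the dimension or on the singularities of the loci. The main step is to show that a d-critical flip lowers the dimension of every fiber which it changes. For this we construct a cycle complex on the loop space of the singular cone attached to a flip, whose rows and columns compute the cycle homology of the two critical loci. As an application, a moduli space of stable objects on a Calabi-Yau 3-fold changes only finitely many times along a generic attractor flow.
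\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
A moduli space of stable objects on a Calabi-Yau (CY) 3-fold is a d-critical locus in the sense of Joyce~\cite{Joy}. In particular it is locally the critical locus of a function on a smooth space. It may be reducible and non-reduced, and its dimension may change when the stability condition crosses a wall.

Toda~\cite{Tod} proposed a birational geometry for such spaces. A diagram of d-critical loci
\begin{align}\label{step}
M^+ \stackrel{\pi^+}{\longrightarrow} A \stackrel{\pi^-}{\longleftarrow} M^-
\end{align}
is a \emph{d-critical flip} if, locally on $A$, the spaces $M^{\pm}$ are the critical loci of a function $g$ on $Z$ pulled back to the two sides of a flip $Y^+\to Z\leftarrow Y^-$ of smooth varieties. Divisorial contractions and Mori fiber spaces are defined in the same way. A \emph{d-critical minimal model program} (MMP) is a sequence of such steps. Toda showed that the wall-crossing of stable pair moduli spaces is an example.

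A basic question about any MMP is whether it stops. For stable pairs, it stops because the set of walls is bounded. No general result seems to be known, and the usual arguments do not apply. The varieties $Y^{\pm}$ exist only locally, they are chosen anew at each step, and their dimensions have no a priori bound. So their discrepancies and Betti numbers cannot be followed along the sequence.

One might instead hope to use the categorical embeddings which \cite{Tod} predicts from inequalities of canonical bundles. However, the classical prediction on which this is modeled was recently disproved~\cite{ZZ}.

\subsection{Termination of d-critical MMP}
We call a step (\ref{step}) \emph{trivial} if $\pi^{\pm}$ are closed immersions with the same image. The following is our main result.

\begin{thm}\label{thm:main}
Let
\begin{align*}
M_1\to A_1\leftarrow M_2\to A_2\leftarrow M_3\to\cdots
\end{align*}
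be an algebraic or analytic d-critical MMP in which every $M_k$ is projective. Then all but finitely many steps are trivial. In particular, there is no infinite strict d-critical MMP of projective d-critical loci.
\end{thm}

The theorem concerns termination only. We do not claim that a d-critical locus which is not minimal admits a further step.

D-critical flips are not birational maps of the underlying spaces. Nevertheless we show that they impose the following strong constraint on these spaces.

\begin{thm}\emph{(Corollary~\ref{cor:drop})}\label{thm:intro:drop}
For a step (\ref{step}) of a d-critical MMP with $\pi^{\pm}$ proper, there is a closed analytic subset $B\subset A$ such that the step is trivial over $A\setminus B$ and
\begin{align*}
\dim(\pi^-)^{-1}(p)<\dim(\pi^+)^{-1}(p)\quad\text{for all }p\in B.
\end{align*}
In particular $\dim M^-\le\dim M^+$.
\end{thm}

For a standard flip and a bilinear function $g$, this comes down to the equality of the row rank and the column rank of a matrix (Example~\ref{ex:standard}). The theorem holds for all flips of smooth varieties, of which no classification is known.

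\subsection{Attractor flows in Calabi-Yau 3-folds}
Let $X$ be a smooth projective CY 3-fold and $v$ a primitive numerical class. An \emph{attractor flow} for $v$ is a path of Bridgeland stability conditions whose central charges satisfy
\begin{align}\label{flow}
Z_\tau(v)\in\sqrt{-1}\,\mathbb{R}_{>0},\qquad
\Re Z_\tau=\Re Z_0-\tau\,\chi(-,v).
\end{align}
These paths come from black hole physics~\cite{Den}, and are used in~\cite{KS} to reconstruct Donaldson-Thomas invariants from initial data. A flow may leave every compact set, so the local finiteness of walls does not bound the number of walls which it meets.

\begin{thm}\emph{(Theorem~\ref{thm:flow})}\label{thm:intro:flow}
Suppose that the moduli spaces of class $v$ along a generic attractor flow are projective. Then their dimension does not increase from one chamber to the next, and they change at only finitely many walls.
\end{thm}

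The precise hypotheses are given in Subsection~\ref{subsec:flow}. By~\cite{L+, NTT}, those on the moduli spaces hold for stability conditions with full support property and a mass-Hom bound.

\subsection{Idea of the proof and related works}
Let $F^{\pm}$ be the critical locus of $g$ on $Y^{\pm}$, intersected with the fiber over $p\in Z$. For an arc $\gamma$ in $Z$ centered at $p$, let $w(\gamma)$ be the coefficient of $t$ in $g(\gamma(t))$. On the arcs of $Y^{\pm}$ with a given center, $w$ is a linear function of the velocity, and it vanishes identically exactly when the center lies in $F^{\pm}$. So $F^{\pm}$ is detected by an oscillatory integral over arcs.

The change of variables formula~\cite{DL} compares the two integrals stratum by stratum. This does not bound $\dim F^-$, because the strata contribute with both signs. We control the cancellations by building one complex out of all the strata. It has two filtrations, whose graded pieces compute the cycle homology of $F^+$ and of $F^-$ respectively. The signs of the canonical divisors determine the degree shifts of these pieces, and Theorem~\ref{thm:intro:drop} follows from a vanishing in top degree.

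Several ingredients come from earlier works. The presentation of a flip as two $\C^*$-quotients of a cone is due to Reid and Thaddeus (see~\cite{Tha}). Our finite dimensional models of loops are those of Drinfeld~\cite{Dri}, studied further by Bouthier~\cite{Bou} and Ng\^o~\cite{Ngo}. Their factorization property is in the spirit of Kapranov-Vasserot~\cite{KV}. The cycle complexes are Rost's~\cite{Ros}.

The comparison of two birational models inside one loop-theoretic object is inspired by McLean~\cite{McL} and Iritani~\cite{Iri}, who work with symplectic and quantum cohomology. The last step of the proof of Theorem~\ref{thm:main} counts algebraic cycles, as in the termination of 4-fold flips~\cite{KMM}.

\subsection{Outline of the paper}
Section~\ref{sec:review} recalls d-critical flips and states the local form of Theorem~\ref{thm:intro:drop}. In Sections~\ref{sec:model} and~\ref{sec:complex}, we construct the models of loops and their cycle complex. In Section~\ref{sec:crit}, we prove the local theorem for algebraic flips. Termination is proved in Section~\ref{sec:term}, and attractor flows are treated in Section~\ref{sec:CY}. Appendix~\ref{sec:analytic} reduces analytic flips to algebraic ones.

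\subsection{Notation and convention}
We work over $\C$, and all spaces are separated. We set $\dim\emptyset=-\infty$. For a smooth variety $P$, we write $J_k(P)$ for its $k$-th jet scheme and $L(P)=\varprojlim J_k(P)$ for its arc space. The residue field of a point $\xi$ is $\kappa(\xi)$, and $K_*$ denotes Milnor K-theory.

\section{Review of d-critical flips}\label{sec:review}
In this section, we fix terminology and state the local theorem on which the paper rests.

\subsection{Steps of a d-critical MMP}
By a \emph{flip} we mean a generalized flip in the sense of~\cite[Definition~2.3]{Tod}. This is a diagram
\begin{align}\label{flip}
Y^+\stackrel{f^+}{\longrightarrow}Z\stackrel{f^-}{\longleftarrow}Y^-
\end{align}
of projective birational (or bimeromorphic) morphisms, with $Y^{\pm}$ smooth and $Z$ normal, such that $-K_{Y^+}$ is $f^+$-ample and $K_{Y^-}$ is $f^-$-ample. Divisorial contractions are included.

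Let $Z_{\rm ex}\subset Z$ be the closed subset over which $f^+$ is not an isomorphism. Over $Z\setminus Z_{\rm ex}$, the relative canonical divisor of $f^-$ is effective, exceptional and relatively ample. So $f^-$ is also an isomorphism there, by the negativity lemma.

\begin{defi}\label{def:step}
A diagram (\ref{step}) is a \emph{step} if every point of $A$ has an analytic neighborhood $U$ with the following data: a closed embedding $U\subset Z$, a holomorphic function $g$ on $Z$, morphisms $f^{\pm}\colon Y^{\pm}\to Z$ from manifolds, and isomorphisms of d-critical loci over $Z$
\begin{align*}
(\pi^{\pm})^{-1}(U)\cong\{d(g\circ f^{\pm})=0\}\subset Y^{\pm}.
\end{align*}
We require that either $f^{\pm}$ form a flip, or $Y^-=\emptyset$ and $-K_{Y^+}$ is $f^+$-ample. A \emph{d-critical MMP} is a finite or infinite sequence of steps.
\end{defi}

This includes the algebraic and analytic d-critical MMP of~\cite[Definition~3.16]{Tod}. A step is called \emph{strict} there if $\pi^+$ is not finite. A strict step is not trivial.

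\subsection{The local theorem}

\begin{thm}\label{thm:local}
Let (\ref{flip}) be a flip, $p\in Z_{\rm ex}$, and $g$ a function on $Z$. We set
\begin{align*}
F^{\pm}=\{y\in(f^{\pm})^{-1}(p): d(g\circ f^{\pm})_y=0\}.
\end{align*}
If $F^-\neq\emptyset$, then $\dim F^+>\dim F^-$.
\end{thm}

\begin{exam}\label{ex:standard}
Let $Z$ be the cone of $a\times b$ matrices $(x_iy_j)$ of rank at most one, with $a>b\ge 2$. The standard flip replaces $\mathbb{P}^{a-1}$ by $\mathbb{P}^{b-1}$ over the vertex. If $g=\sum g_{ij}x_iy_j$ and $(g_{ij})$ has rank $k$, then $F^{\pm}$ are the projectivized left and right kernels of $(g_{ij})$. So $F^+=\mathbb{P}^{a-k-1}$ and $F^-=\mathbb{P}^{b-k-1}$. The case $a=b+1$ shows that the theorem is sharp.
\end{exam}

By Appendix~\ref{sec:analytic}, it is enough to prove the theorem for algebraic flips. Until the end of Section~\ref{sec:crit}, we assume that (\ref{flip}) is algebraic, $Z$ is affine and $g$ is regular. We set $n=\dim Z$ and $N=n+1$.

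\section{Finite dimensional models of loop spaces}\label{sec:model}
In this section, we attach an affine cone to the flip and construct finite type models for families of loops in it.

\subsection{The cone of a flip}
Let $P^{\pm}$ be the complement of the zero section in the total space of $\omega_{Y^{\pm}}$. It is a $\C^*$-torsor over $Y^{\pm}$, of dimension $N$. We set
\begin{align*}
R=\bigoplus_{k\in\mathbb{Z}}R_k,\qquad R_k=\Gamma(Y^+,\omega_{Y^+}^{-k}),\qquad V=\Spec R.
\end{align*}
For $k\le 0$ we also have $R_k=\Gamma(Y^-,\omega_{Y^-}^{-k})$, by the birational invariance of pluricanonical forms. The two ampleness assumptions then show that $R$ is finitely generated. They also show that $P^+$ and $P^-$ are the complements in $V$ of the zero loci of $R_{>0}$ and of $R_{<0}$. The variety $V$ is usually singular outside $V^{\circ}=P^+\cup P^-$.

The derivatives of the tautological $n$-forms on $P^{\pm}$ glue to a nowhere vanishing $N$-form $\Omega$ on $V^{\circ}$. Under the action of $\lambda\in\C^*$ it satisfies
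\begin{align}\label{weight}
\lambda^*\Omega=\lambda\,\Omega.
\end{align}

Let $K\supset\C$ be a field and $\gamma\in(P^+\cap P^-)(K(\!(t)\!))$. We say that $\gamma$ lies \emph{over $p$} if its image in $Z$ extends to an arc centered at $p$. By properness its images in $Y^{\pm}$ then extend to arcs. So there are unique integers $i=i(\gamma)$ and $j=j(\gamma)$ such that
\begin{align*}
t^{-i}\cdot\gamma\in P^+(K[\![t]\!]),\qquad t^{j}\cdot\gamma\in P^-(K[\![t]\!]).
\end{align*}
We call $i$ the \emph{row} and $j$ the \emph{column} of $\gamma$.

\begin{lem}\label{lem:ij}
Let $\gamma$ lie over $p$.
\begin{enumerate}
\item We have $i\ge i_0$ if and only if $\ord s(\gamma)\ge ki_0$ for all $k>0$ and $s\in R_k$. We have $j\ge j_0$ if and only if $\ord s(\gamma)\ge kj_0$ for all $k>0$ and $s\in R_{-k}$.
\item We have $i+j\ge 1$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $t^{-i}\cdot\gamma$ is an arc in $V$, we have $\ord s(\gamma)\ge ki$ for $s\in R_k$. Since its center lies in $P^+$, equality holds for some $s$ of positive degree. The same argument applies to $j$, which proves (1).

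After taking powers, we find $k>0$, $s\in R_k$ and $s'\in R_{-k}$ with $\ord(ss')(\gamma)=k(i+j)$. Suppose that the function $ss'$ on $Z$ does not vanish at $p$. Then $s$ trivializes the $f^+$-ample bundle $\omega_{Y^+}^{-k}$ over a neighborhood of $p$. So $f^+$ is finite there, contrary to $p\in Z_{\rm ex}$. Hence $(ss')(p)=0$, which proves (2).
\end{proof}

\subsection{Drinfeld's models}
We choose non-zero homogeneous generators
\begin{align*}
x=(x_1,\dots,x_N),\qquad y=(y_1,\dots,y_r),\qquad r\ge 1,
\end{align*}
of $R$ such that $x$ is a transcendence basis. There are homogeneous relations $G=(G_1,\dots,G_r)$ such that $\Delta_0=\det(\partial G/\partial y)$ is not identically zero on $V$. We multiply $G_1$ by one generator of positive degree and one of negative degree. Then the locus $\Delta_0\ne0$ in $V$ lies in $P^+\cap P^-$.

To allow poles, we fix an integer $\ell\ge N$. Let $b$ be $\ell$ times the largest absolute value of the degree of a generator. Let
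\begin{align*}
\vV\subset\A^{N+r}\times\A^1_t
\end{align*}
be the closure of $V\times\C^*$, embedded by $(t^bx,t^by,t)$. From now on $x,y$ denote these rescaled coordinates. We rewrite $G$ in them and multiply it by a large power of $t$. Then $G$ is a system of polynomials vanishing on $\vV$. Its Jacobian $\Delta=\det(\partial G/\partial y)$ is a polynomial divisible by $t$, and it equals $\Delta_0$ up to a power of $t$.

The scheme $\{G=0,\ \Delta\neq0\}$ is \'etale over $\A^N\times\A^1_t$, and $\vV_{\Delta}=\vV\cap\{\Delta\ne0\}$ is one of its connected components. This has two consequences. First, the ideal of $\vV_{\Delta}$ in this scheme is generated by an idempotent $a/\Delta^{k_0}$, where $a$ is a polynomial vanishing on $\vV$. Second, as relative forms over $\A^1_t$ we have
\begin{align*}
dx_1\wedge\dots\wedge dx_N=J\,\Omega,\qquad J\in\oO(\vV_{\Delta})^{\times}.
\end{align*}

For a $\C$-algebra $S$ and a monic $q\in S[t]$, we set $S_q=\varprojlim_m S[t]/(q^m)$. Points of $\vV$ with values in $S_q$ are always taken over $\C[t]$.

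\begin{defi}
Let $D^e(S)$ be the set of pairs $(q,\gamma)$ such that
\begin{align*}
q\in S[t]\text{ is monic of degree }e,\quad q(0)=0,\quad
\gamma\in\vV(S_q),\quad \Delta(\gamma)\in q\,S_q^{\times}.
\end{align*}
We define $T^e$ in the same way, replacing $q(0)=0$ by $q(0)\in S^{\times}$. Let $T^e_{\circ}\subset T^e$ be the open part on which $\gamma\in V^{\circ}(S_q)$.
\end{defi}

The $q$-adic expansion shows that $D^e$ and $T^e$ are affine schemes. A point of $D^e$ consists of a loop at $t=0$ and arcs at the other roots of $q$. In a family, these roots may run into $0$.

Let $D^e_m\subset D^e$ be the closed subscheme on which $x$ is a polynomial of degree less than $me$.

\begin{lem}\label{lem:model}
For $m\gg0$, the scheme $D^e_m$ is of finite type. There is a retraction $\rho_m\colon D^e\to D^e_m$ which preserves $q$, $x$ modulo $q^m$, and $y$ modulo $q^{m-1}$. These retractions are compatible, and give isomorphisms
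\begin{align*}
D^e_{m+1}\cong D^e_m\times\A^{Ne},\qquad D^e=\varprojlim D^e_m.
\end{align*}
The same holds for $T^e$.
\end{lem}
\begin{proof}
We follow~\cite{Dri}. Take $m\ge\max(3,k_0+2)$. Let $(\bar x,\bar y)\in\vV(S[t]/q^m)$ be a point at which $\Delta$ is $q$ times a unit, and let $x\in S_q^N$ be any lift of $\bar x$. We claim that there is a unique $y\equiv\bar y \pmod{q^2}$ with $(x,y)\in\vV(S_q)$, and that $y\equiv\bar y\pmod{q^{m-1}}$.

Choose a lift $y_0$ of $\bar y$ and write $y=y_0+q^{h}\eta$, where $2\le h\le m-1$. We multiply $G(x,y)=0$ by the adjugate of $(\partial G/\partial y)(x,y_0)$ and divide by $q^h\Delta(x,y_0)$. Since $q$ is not a zero divisor, we obtain an equivalent equation
\begin{align*}
\eta=\eta_0+q^{h-1}Q(\eta),
\end{align*}
where $\eta_0\in S_q^r$ and $Q$ is a polynomial map over $S_q$. It has a unique solution by $q$-adic contraction. The cases $h=m-1$ and $h=2$ give existence and uniqueness of a solution of $G=0$. At this solution $\Delta$ is $q$ times a unit and $a$ is divisible by $q^{m-1}$. So the idempotent $a/\Delta^{k_0}$ lies in $qS_q$, and hence is zero. This proves the claim.

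Taking for $x$ the polynomial representative of $\bar x$ defines $\rho_m$. It also exhibits $D^e_m$ as a retract of the finite type scheme of triples $(q,\bar x,\bar y)$. By the claim, the higher $q$-adic digits of $x$ are free coordinates on the fibers of $\rho_m$. Compatibility follows from uniqueness.
\end{proof}

\subsection{Stable points and their dimensions}
Consider the limit of a tower of affine space bundles over a finite type scheme, such as $D^e$, $T^e$ or $L(P^{\pm})$. A point is \emph{stable} if it is the generic point of its fiber over some finite level. Equivalently, its closure is, near the point, the zero set of finitely many functions. The second description shows that stability can be tested on a finitely presented locally closed subscheme containing the point.

For a point $(q,\gamma)$ of $D^e$ or $T^e$, let $\deg J(\gamma)$ be the sum of the orders of $J(\gamma)$ at the roots of $q$. This function is locally constant. Indeed we can write $J=J_1/\Delta^k$ and $J^{-1}=J_2/\Delta^k$ with $J_1,J_2$ regular on $\vV$. The degrees of $J_1(\gamma)$ and $J_2(\gamma)$ are upper semicontinuous, and their sum is $2ke$.

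For a stable point $\xi=(q,\gamma)$, we define
\begin{align}\label{dim}
\dim\xi=\dim\overline{\{\rho_m(\xi)\}}-Nme+\deg J(\gamma),\qquad m\gg0.
\end{align}
This integer is independent of $m$ and may be negative.

\begin{defi}
A \emph{stable loop} is a stable point of some $D^e$ at which $q=t^e$.
\end{defi}

\subsection{Comparison with arc spaces}
Let $P=P^+$ or $P^-$, and let $|l|\le\ell$. We define
\begin{align*}
D^e(P,l)=\{(q,\gamma)\in D^e: t^{-l}\cdot\gamma\in P(S_q)\}.
\end{align*}
The condition $t^{-l}\cdot\gamma\in V(S_q)$ is the vanishing of finitely many Taylor coefficients at $t=0$. Within it, landing in $P$ is an open condition. So $D^e(P,l)$ is the preimage of a locally closed subscheme $D^e_m(P,l)\subset D^e_m$ for $m\gg 0$. Taking the germ of $t^{-l}\cdot\gamma$ at $t=0$ gives a morphism
\begin{align*}
\varphi\colon D^e(P,l)\to L(P).
\end{align*}

\begin{prop}\label{prop:smooth}
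For $m\gg k$, the morphism $D^e_m(P,l)\to J_k(P)$ is smooth. The generic points of $D^e(P,l)$ have dimension $-l$ in the sense of (\ref{dim}). The finite levels of $T^e_{\circ}$ are smooth, and its generic points have dimension $0$.
\end{prop}
\begin{proof}
We first show that $D^e(P,l)\to J_k(P)$ is formally smooth. Let $S\to\bar S$ be a square zero extension. Take $(\bar q,\bar\gamma)\in D^e(P,l)(\bar S)$ and a lift of its $k$-jet to $S$. Choose a monic lift $q$ of $\bar q$ with $q(0)=0$. The ring $S_q$ does not depend on this choice. The map
\begin{align*}
S_q\to\bar S_{\bar q}\times_{\bar S[t]/t^{k+1}}S[t]/t^{k+1}
\end{align*}
is a square zero extension. Since $P$ is smooth, the given data lift to some $\gamma'\in P(S_q)$. By the choice of $b$, the point $\gamma=t^l\cdot\gamma'$ lies in $\vV(S_q)$.

We can write $\Delta(\gamma)/t=u\cdot(q/t+\varepsilon)$, where $u$ is a unit and $\varepsilon$ maps to zero in $\bar S_{\bar q}$. Adding to $q/t$ the remainder of $\varepsilon$ modulo $q/t$, we achieve $\Delta(\gamma)\in qS_q^{\times}$. This proves formal smoothness. The resulting $q$ is determined by $\gamma$.

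For $m\gg k$, the finite type scheme $D^e_m(P,l)$ is a retract of $D^e(P,l)$ over $J_k(P)$. So it is smooth over $J_k(P)$.

We compute its tangent space at a $\C$-point $(q,\gamma)$. Let $\Lambda$ be the pull-back of $T_P$ by $t^{-l}\cdot\gamma$, a free $\C_q$-module of rank $N$. The tangent space consists of those $\nu\in\Lambda$ for which $dx(\nu)$ is a polynomial of degree less than $me$. By (\ref{weight}), the map $dx\colon\Lambda\to\C_q^N$ has determinant $t^lJ(\gamma)$ up to a unit. Its image contains $q^m\C_q^N$ by Lemma~\ref{lem:model}. So the tangent space has dimension
\begin{align*}
Nme-l-\deg J(\gamma),
\end{align*}
as required. The proof for $T^e_{\circ}$ is the same, with $P=V^{\circ}$, $l=0$ and no division by $t$.
\end{proof}

\begin{cor}\label{cor:arcs}
The map $\varphi$ identifies the stable loops $c$ for which $t^{-l}\cdot\gamma$ is an arc in $P$ with the stable points of $L(P)$, preserving residue fields. Such a $c$ is a generic point of $\varphi^{-1}(\overline{\{\varphi(c)\}})$, and
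\begin{align}\label{dimformula}
\dim c=-l-\codim\varphi(c).
\end{align}
\end{cor}
\begin{proof}
The locus $q=t^e$ in $D^e(P,l)$ maps isomorphically onto the locus $\ord\Delta(t^l\cdot\gamma')=e$ in $L(P)$. Both loci are locally closed and finitely presented. A non-zero function on $P$ has finite order at every stable point of $L(P)$, so the first assertion follows.

Let $c\in D^e$. By Proposition~\ref{prop:smooth}, the generic points of $\varphi^{-1}(\overline{\{\varphi(c)\}})$ in $D^e(P,l)$ map to $\varphi(c)$, and have the same codimension as $\varphi(c)$. At a point above $\varphi(c)$, the function $\Delta$ has order $e$ at $t=0$, which forces $q=t^e$. So $c$ is the only such point.
\end{proof}

In particular, take a stable point of $L(P^-)$ centered over $p$, and let $\gamma$ be $t^{-j}$ times this arc. Let $i$ be its row. We apply Corollary~\ref{cor:arcs} to $(P^-,-j)$ and $(P^+,i)$, using a model with $\ell\ge|i|,|j|$. This gives
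\begin{align}\label{change}
j-\codim_{L(P^-)}(t^{j}\cdot\gamma)=-i-\codim_{L(P^+)}(t^{-i}\cdot\gamma).
\end{align}
This identity does not involve $\ell$. It is a form of the change of variables formula.

\section{The cycle complex of loops}\label{sec:complex}
In this section, we construct a complex generated by stable loops and compute its rows and columns.

\subsection{Rost complexes}
For a finite type scheme $W$, let
\begin{align*}
C(W)=\bigoplus_{\xi\in W}K_*(\kappa(\xi))
\end{align*}
be Rost's cycle complex. It is graded by the dimension of the closure of $\xi$, and its differential $\partial$ has degree $-1$. The component of $\partial$ from $\xi$ to $\xi'$ vanishes unless $\xi'$ is a specialization of $\xi$ of codimension one. In that case it is a residue map $K_*\to K_{*-1}$ which depends only on the closure of $\xi$ near $\xi'$.

We use the following facts from~\cite[Lemma~3.3, Propositions~4.6 and~8.6]{Ros}:
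\begin{enumerate}
\item We have $\partial^2=0$, and $\partial$ commutes with flat pull-back. If the fibers are reduced, the pull-back is given by restriction to the generic points of the fibers.
\item Multiplication by the symbol $\{u\}$ of a unit $u$ anticommutes with $\partial$.
\item Pull-back to an affine space bundle is a quasi-isomorphism.
\end{enumerate}

For $D^e$ and $L(P^{\pm})$, we define $C(-)$ as the colimit over the finite levels under pull-back. It is the direct sum of $K_*(\kappa(\xi))$ over the stable points $\xi$. We grade $C(D^e)$ by (\ref{dim}), and $C(L(P^{\pm}))$ by minus the codimension.

\subsection{Factorization}
Let $(D^{e_0}\times T^{e_1})'$ be the open locus where the two polynomials $q_0,q_1$ are coprime. The Chinese remainder theorem gives a morphism
\begin{align}\label{fact}
(D^{e_0}\times T^{e_1})'\to D^{e_0+e_1}.
\end{align}
It is a base change of the \'etale map $(q_0,q_1)\mapsto q_0q_1$. Two points with the same $q$ have the same image under $\rho_m$ exactly when their $x$ agree modulo $q^m$ and their $y$ agree modulo $q^2$. Hence (\ref{fact}) is pulled back from an \'etale morphism at each large finite level. The normalization in (\ref{dim}) is additive under (\ref{fact}).

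For a stable point $\xi\in D^e$, write $q=t^{e_0}q_1$ with $q_1(0)\neq0$. This factorization lifts $\xi$ along (\ref{fact}) to a point $\tilde\xi$ with the same residue field. We denote its projections by $\xi_0$ and $\xi_1$. They are stable, $\xi_0$ is a stable loop, and
\begin{align}\label{ineq}
\dim\xi\le\dim\xi_0+\dim\xi_1.
\end{align}
Equality holds if and only if $\tilde\xi$ is the generic point of the product of the closures of $\xi_0$ and $\xi_1$.

\begin{defi}
A stable point $\xi\in D^e$ is a \emph{spreading} of a stable loop $c$ if $\xi_0=c$, $\xi_1\in T^{e_1}_{\circ}$ and $\dim\xi=\dim c$.
\end{defi}

By (\ref{ineq}) and Proposition~\ref{prop:smooth}, the point $\xi_1$ is then a generic point of $T^{e_1}_{\circ}$. So $c$ has finitely many spreadings in each $D^e$. The only spreading of $c$ which is a stable loop is $c$ itself.

\subsection{The differential}
Let $\widehat C_k$ be the group of formal sums $\sum\alpha_c$ over the stable loops $c$ of dimension $k$, where $\alpha_c\in K_*(\kappa(c))$ and each $D^e$ carries finitely many non-zero terms. We define
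\begin{align*}
\spr\colon\widehat C_k\to\prod_e C_k(D^e),\qquad
\alpha_c\mapsto\sum_{\xi\text{ a spreading of }c}\alpha_c|_{\kappa(\xi)}.
\end{align*}
Let $\delta\alpha\in\widehat C_{k-1}$ be the part of $\partial(\spr\alpha)$ supported on stable loops.

\begin{prop}\label{prop:d2}
We have $\partial\circ\spr=\spr\circ\,\delta$. In particular $\delta^2=0$.
\end{prop}
\begin{proof}
Let $\zeta$ be a stable point of the source of (\ref{fact}), with projections $\zeta'\in D^{e_0}$ and $\zeta''\in T^{e_1}$. Suppose that its germ at $t=0$ is $c$, and that it takes values in $V^{\circ}$ at all non-zero roots. Then
\begin{align*}
\dim\zeta\le\dim\zeta'+\dim\zeta''\le\dim c.
\end{align*}
So $\zeta$ maps to a spreading of $c$ if and only if $\zeta'$ is a spreading of $c$, $\zeta''$ is a generic point of $T^{e_1}_{\circ}$, and $\zeta$ is generic in the product of their closures.

Let $T$ run over the closures in $T^{e_1}$ of the components of $T^{e_1}_{\circ}$. Let $\mathrm{pr}_T$ be the projection from $D^{e_0}\times T$ to $D^{e_0}$, restricted to the coprime locus. We have shown that the pull-back of $\spr\alpha$ by (\ref{fact}) is $\sum_T\mathrm{pr}_T^*(\spr\alpha)$. Since $\partial$ commutes with flat pull-back, the pull-back of $\partial\spr\alpha$ is
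\begin{align*}
\sum_T\mathrm{pr}_T^*(\partial\spr\alpha).
\end{align*}

Now let $\eta\in D^e$ be stable, and evaluate this identity at $\tilde\eta$. The component of $\partial\spr\alpha$ at $\eta$ vanishes unless $\eta$ is a spreading of $\eta_0$. In that case it is the restriction of the component at $\eta_0$, which is $(\delta\alpha)_{\eta_0}$. This is the first assertion. The second follows since $\spr$ is injective and $\partial^2=0$.
\end{proof}

\subsection{Rows and columns}
For $s\in R$, the Laurent coefficients of $s(\gamma)$ at $t=0$ are regular functions on $D^e$. If one of them takes a constant value at a stable loop $c$, then it takes the same value at the spreadings of $c$ and at their specializations. By Lemma~\ref{lem:ij}~(1), the stable loops over $p$ therefore span a subcomplex of $\widehat C$, on which $\delta$ lowers neither $i$ nor $j$. So each row and each column is a subquotient complex.

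Let $L_p(P^{\pm})\subset L(P^{\pm})$ be the closed subset of arcs centered over $p$.

\begin{prop}\label{prop:rows}
Let $|i|,|j|\le\ell$. The map $\varphi$ induces isomorphisms of complexes
\begin{align*}
(\text{row }i)_k\cong C_{k+i}(L_p(P^+)),\qquad
(\text{column }j)_k\cong C_{k-j}(L_p(P^-)).
\end{align*}
\end{prop}
\begin{proof}
Let $(P,l)=(P^+,i)$ or $(P^-,-j)$. Corollary~\ref{cor:arcs} matches the generators and their degrees. The codimension of $\{\ord\Delta_0\ge e\}$ in $L(P)$ tends to infinity with $e$ (see~\cite{DL}). So only finitely many $e$ occur in a given degree, and all sums are finite.

It remains to compare the differentials. Let $c$ and $c'\in D^e$ be stable loops in the given row or column, and let $\alpha\in K_*(\kappa(c))$. A spreading of $c$ which specializes to $c'$ lies in $D^e(P,l)$. Indeed it satisfies the closed conditions because $c$ does, and the open condition because $c'$ does. So $(\delta\alpha)_{c'}$ can be computed on $D^e(P,l)$.

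By Proposition~\ref{prop:smooth} and (\ref{dimformula}), the spreadings of $c$ in $D^e(P,l)$ are exactly the generic points of $\varphi^{-1}(\overline{\{\varphi(c)\}})$. Thus $\spr\alpha$ restricts to the smooth pull-back $\varphi^*\alpha$. Using Corollary~\ref{cor:arcs} for $c'$, we obtain
\[
(\delta\alpha)_{c'}=(\partial\varphi^*\alpha)_{c'}=(\varphi^*\partial\alpha)_{c'}=(\partial\alpha)_{\varphi(c')}.\qedhere
\]
\end{proof}

\section{Critical loci under flips}\label{sec:crit}
In this section, we twist the complex of loops by the function $g$ and prove Theorem~\ref{thm:local}.

\subsection{The twisted complex}
Let $C$ be the subquotient of $\widehat C$ spanned by the stable loops over $p$ with $1\le i\le\ell$. Let $w$ be the coefficient of $t$ in $g(\gamma)$. The loops with $w=1$ span a subcomplex $C'\subset C$.

For $\alpha\in C$, let $\alpha^{\circ}$ be its part supported on $w\neq1$. We define
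\begin{align*}
\theta\colon C_k\to C'_{k-1},\qquad
\theta(\alpha)=\text{the $C'$-component of }\delta\big(\{w-1\}\cdot\alpha^{\circ}\big).
\end{align*}
This is the composite of the projection to $C/C'$, the multiplication by $\{w-1\}$, and the connecting map. The last two anticommute with the differentials, so $\theta\delta=\delta\theta$. Hence we have a complex
\begin{align*}
\Phi=C\oplus C',\qquad(\alpha,\beta)\mapsto(\delta\alpha,\ \theta\alpha-\delta\beta),
\end{align*}
graded by dimension. It is filtered by rows and by columns.

The same construction, applied to $C(L_p(P^{\pm}))$, gives complexes $\Phi^{\pm}$. The function $w$ is invariant under $\gamma\mapsto t^l\cdot\gamma$. So the isomorphisms of Proposition~\ref{prop:rows} commute with $\theta$.

\begin{lem}\label{lem:phase}
We have $H_k(\Phi^{\pm})=0$ for $k>\dim F^{\pm}-n$. Suppose that $F^{\pm}\neq\emptyset$, and let $c$ be the generic arc of $P^{\pm}$ centered over a component of $F^{\pm}$ of maximal dimension. If $[c]=1\in K_0(\kappa(c))$, then $([c],0)$ is a cycle with non-zero class in degree $\dim F^{\pm}-n$.
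\end{lem}
\begin{proof}
We drop the signs. Let $P_F\subset P$ be the preimage of $F$, and let $P'$ be its complement in the fiber of $P$ over $p$. The arcs centered on $P_F$ define a subcomplex of the twisted complex. The quotient is the twisted complex of the arcs centered on $P'$.

Over $P'$, the function $w$ is a nowhere zero linear form on $J_1(P)=T_P$. So $J_k(P)|_{P'}$ and its subscheme $\{w=1\}$ are both iterated affine space bundles over $P'$. The residue of $\{w-1\}$ along $w=1$ is one, so $\theta$ intertwines the two pull-backs from $C(P')$. Both pull-backs are quasi-isomorphisms. Hence so is $\theta$, and the quotient complex is acyclic.

Over $P_F$ we have $w=0$. So the subcomplex is the untwisted complex of arcs centered on $P_F$, and its homology in degree $k$ is $H_{k+N}(C(P_F))$. The complex $C(P_F)$ vanishes above degree $\dim P_F=\dim F+1$. In that degree, the fundamental class of a component is a non-zero cycle. The lemma follows.
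\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}
\begin{proof}
Suppose that $F^-\neq\emptyset$ and $\dim F^+\le\dim F^-$. We set
\begin{align*}
k_1=\dim F^--n\ge-n.
\end{align*}

We first consider the rows. By Proposition~\ref{prop:rows} and Lemma~\ref{lem:phase}, row $i$ of $\Phi$ has no homology in degrees greater than $\dim F^+-n-i$. There are finitely many rows and all have $i\ge1$. Therefore
\begin{align}\label{van1}
H_k(\Phi)=0\quad\text{for }k\ge k_1.
\end{align}

Next we consider the columns $j\le0$. By Lemma~\ref{lem:ij}~(2), every loop in such a column satisfies $i\ge1-j\ge1$. So only the columns with $j>-\ell$ occur in $\Phi$, and the only loops missing from them are those with $i>\ell$. By (\ref{dimformula}) and (\ref{change}), a missing loop has dimension at most
\begin{align*}
-i\le-n-2\le k_1-2.
\end{align*}
It does not affect the homology in degrees $\ge k_1$. Therefore
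\begin{align}\label{col}
H_k(\text{column }j\text{ of }\Phi)=H_{k-j}(\Phi^-)\quad\text{for }k\ge k_1,\ -\ell<j\le0.
\end{align}
By Lemma~\ref{lem:phase}, these groups vanish for $j<0$.

Let $\Phi_{\ge0}\subset\Phi$ be the subcomplex of the columns $j\ge0$. We have shown that $\Phi/\Phi_{\ge0}$ has no homology in degrees $\ge k_1$. Together with (\ref{van1}), the exact sequence
\begin{align*}
H_{k_1+1}(\Phi/\Phi_{\ge0})\to H_{k_1}(\Phi_{\ge0})\to H_{k_1}(\Phi)
\end{align*}
gives $H_{k_1}(\Phi_{\ge0})=0$.

Now let $c$ be the arc of $P^-$ in Lemma~\ref{lem:phase}, regarded as a stable loop in column $0$. It has dimension $k_1$. We have $\delta[c]=0$, since $[c]$ lies in $K_0$. We have $\theta[c]=0$, since $w=0$ at $c$ and hence at every loop occurring in a boundary from $c$. So $([c],0)$ is a cycle of $\Phi_{\ge0}$.

Column $0$ is a quotient of $\Phi_{\ge0}$. By (\ref{col}) and Lemma~\ref{lem:phase}, the class of $([c],0)$ in this quotient is not zero. This contradicts $H_{k_1}(\Phi_{\ge0})=0$.
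\end{proof}

\section{Termination of d-critical MMP}\label{sec:term}
In this section, we globalize Theorem~\ref{thm:local} and prove Theorem~\ref{thm:main}.

\subsection{Exceptional loci of a step}
Let (\ref{step}) be a step with $\pi^{\pm}$ proper. We set
\begin{align*}
B=\{p\in A:\dim(\pi^-)^{-1}(p)<\dim(\pi^+)^{-1}(p)\},\qquad E^{\pm}=(\pi^{\pm})^{-1}(B).
\end{align*}
These sets do not depend on any choice of charts.

\begin{cor}\label{cor:drop}
The subset $B$ is closed analytic, and the step is trivial over $A\setminus B$. If $B\neq\emptyset$, then $\dim E^-<\dim E^+$. In particular $\dim M^-\le\dim M^+$.
\end{cor}
\begin{proof}
Take a chart over $U\subset A$ as in Definition~\ref{def:step}. If $Y^-=\emptyset$, then $B\cap U=\pi^+(M^+)\cap U$, and both sides of the step are empty over $U\setminus B$.

Suppose that the chart is a flip. Over $U\setminus Z_{\rm ex}$, both sides are the critical locus of $g$ on $Z$, so the step is trivial there. For $p\in U\cap Z_{\rm ex}$, the fibers of $\pi^{\pm}$ are $F^{\pm}$. By Theorem~\ref{thm:local}, either both are empty or $p\in B$. Hence
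\begin{align*}
B\cap U=Z_{\rm ex}\cap\pi^+(M^+)\cap U,
\end{align*}
and the first assertion follows.

Let $W$ be an irreducible component of $E^-$. Over a general point of $\pi^-(W)\subset B$, the fiber of $\pi^+$ has larger dimension than the fiber of $W$. So the preimage of $\pi^-(W)$ in $E^+$ has larger dimension than $W$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
Let $E_k^+\subset M_k$ and $E_k^-\subset M_{k+1}$ be the exceptional loci of the $k$-th step. Suppose that infinitely many steps are not trivial. For these steps we have $0\le\dim E_k^+\le\dim M_1$ by Corollary~\ref{cor:drop}. Let $d\ge0$ be the largest value which $\dim E_k^+$ takes infinitely often. After omitting finitely many steps, we have $\dim E_k^+\le d$ for all $k$. Then $\dim E_k^-<d$ for all $k$.

Let $r_k$ be the dimension of the subspace of $H_{2d}(M_k,\mathbb{Q})$ spanned by the $d$-dimensional subvarieties. We set $M^{\circ}=M_k\setminus E_k^+\cong M_{k+1}\setminus E_k^-$, and consider the restrictions to Borel-Moore homology
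\begin{align*}
H_{2d}(M_k,\mathbb{Q})\to H^{\rm BM}_{2d}(M^{\circ},\mathbb{Q})\leftarrow H_{2d}(M_{k+1},\mathbb{Q}).
\end{align*}
The right arrow is injective because $H_{2d}(E_k^-,\mathbb{Q})=0$. The subvarieties of $M_k$ and of $M_{k+1}$ which meet $M^{\circ}$ correspond bijectively, through their images in $A_k$. So the two subspaces have the same image in the middle, and $r_{k+1}\le r_k$.

If $\dim E_k^+=d$, then the left arrow kills the class of a $d$-dimensional component of $E_k^+$. This class is non-zero because $M_k$ is projective. So $r_{k+1}<r_k$ for infinitely many $k$, which is impossible.
\end{proof}

\section{Wall-crossing along attractor flows}\label{sec:CY}
In this section, we apply Theorem~\ref{thm:main} to moduli spaces of stable objects.

\subsection{Attractor flows}\label{subsec:flow}
Let $X$ be a smooth projective 3-fold with $K_X=0$ and $H^1(\oO_X)=0$. Let $v$ be a primitive element of the lattice $\Gamma_X$ of Chern characters. We consider a continuous path of stability conditions $\sigma_\tau$, for $0\le\tau<\tau_{\infty}\le\infty$, whose central charges satisfy (\ref{flow}).

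We call the flow \emph{generic} if every $u\in\Gamma_X$ with $\Re Z_0(u)=\chi(u,v)=0$ is proportional to $v$. A wall for $v$ is met when $\Re Z_\tau(u)=0$, where $u$ is a class not proportional to $v$ which defines the wall. So a generic flow meets the walls at a locally finite set of times.

As in~\cite[Assumption~4.4]{Tod}, we assume that semistable and stable objects of class $v$ form open substacks of finite type. Let $M_\tau$ be the good moduli space of $\sigma_\tau$-semistable objects of class $v$ and phase $1/2$. Off the walls it consists of stable objects, and it is a d-critical locus.

\begin{thm}\label{thm:flow}
Suppose that the flow is generic, and that $M_\tau$ is projective off the walls. Then at every wall $\tau$ the diagram
\begin{align}\label{wall}
M_{\tau-\varepsilon}\to M_\tau\leftarrow M_{\tau+\varepsilon},\qquad0<\varepsilon\ll1,
\end{align}
satisfies $\dim M_{\tau+\varepsilon}\le\dim M_{\tau-\varepsilon}$. It is trivial for all but finitely many walls.
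\end{thm}
\begin{proof}
By Corollary~\ref{cor:drop} and Theorem~\ref{thm:main}, it is enough to check that (\ref{wall}) is a step.

Take a point of $M_\tau$, given by a polystable object $\bigoplus E_i^{\oplus m_i}$. Let $Q$ be the quiver with $a_{ij}=\dim\Ext^1(E_i,E_j)$ arrows from $i$ to $j$, and set $\vec m=(m_i)$. By Serre duality, $\chi$ induces the following form on dimension vectors:
\begin{align*}
\chi(\vec n,\vec m)=\sum_{i,j}(a_{ji}-a_{ij})\,n_im_j.
\end{align*}
By (\ref{flow}), we have $\Re Z_{\tau\mp\varepsilon}(\vec n)=\pm\varepsilon\,\chi(\vec n,\vec m)$. So the stability conditions induced on representations of $Q$ require
\begin{align}\label{king}
\pm\chi(\vec n,\vec m)>0
\end{align}
for the dimension vector $\vec n$ of every non-zero proper subrepresentation. Equality cannot occur, since the flow is generic and $v$ is primitive.

Let $Y^{\pm}$ be the two smooth moduli spaces of stable representations, and let $M_Q$ be the affine moduli space of semisimple ones. By the analytic neighborhood theorem~\cite[Theorem~6.1]{Tod}, the diagram (\ref{wall}) is given near our point by the critical loci on $Y^{\pm}$ of a holomorphic function defined near $0\in M_Q$. So it is a step by Lemma~\ref{lem:quiver} below.
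\end{proof}

\subsection{The quiver charts}
It remains to prove the following lemma.

\begin{lem}\label{lem:quiver}
The divisors $-K_{Y^+}$ and $K_{Y^-}$ are ample over $M_Q$. If $Y^-\neq\emptyset$, then $Y^+\to M_Q\leftarrow Y^-$ is a flip.
\end{lem}
\begin{proof}
Let $\Rep$ be the space of representations and $\mathbf{G}=\prod\mathrm{GL}(m_i)/\C^*$. The determinant of $\Rep$ is the character $\prod_i\det_i^{\chi(E_i,v)}$. It induces the anticanonical bundles of $Y^{\pm}$. By King~\cite{Kin} and (\ref{king}), the spaces $Y^+$ and $Y^-$ are the GIT quotients for this character and for its inverse. This proves the first assertion. Each non-empty $Y^{\pm}$ maps projectively onto the normal variety $M_Q$ with connected fibers.

Suppose that $Y^-\neq\emptyset$. The total space of $\omega_{Y^-}^{-1}$ is a resolution of $(\Rep\times\A^1)/\!\!/\mathbf{G}$, where $\mathbf{G}$ acts on $\A^1$ by the above character. This quotient has rational singularities by Boutot's theorem~\cite{Bt}. Hence $H^k(Y^-,\omega_{Y^-})=0$ for $k>0$. By Serre duality on the general fiber, the morphism $Y^-\to M_Q$ has relative dimension zero. So it is birational.

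Since $Y^-\neq\emptyset$, a general representation has only scalar endomorphisms. By Schofield~\cite[Theorem~6.1]{Sch}, this implies $\chi(\vec n,\vec m)>0$ for all its non-zero proper subrepresentations. So $Y^+\neq\emptyset$. As $\dim Y^+=\dim Y^-$, the morphism $Y^+\to M_Q$ is also birational.
\end{proof}

\appendix
\section{Reduction of analytic flips to algebraic flips}\label{sec:analytic}
Here we show that the algebraic case of Theorem~\ref{thm:local} implies the analytic case.

\begin{lem}
Let (\ref{flip}) be an analytic flip, $p\in Z_{\rm ex}$, and $g$ a holomorphic function. Then there is an algebraic flip, with a point of its exceptional image and a regular function, which has the same sets $F^{\pm}$.
\end{lem}
\begin{proof}
Choose a finite map of germs $(Z,p)\to(\C^n,0)$. Let $\oO=\C\{z_1,\dots,z_n\}$, with maximal ideal $\mathfrak{m}$. By relative GAGA, we may regard the germ $Z$ as a finite $\oO$-scheme, and $Y^{\pm}$ as regular closed subschemes of some $\mathbb{P}^a_{\oO}$ of dimension $n$. They are locally cut out by $a$ equations. There is a non-zero $h\in\oO$ such that $f^{\pm}$ are isomorphisms over $h\neq0$.

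These data and properties, together with $g$, are defined over a finitely generated $\C[z]$-subalgebra $S\subset\oO$. Let $\oO'$ be the henselization of $\C[z]$ at $0$. For any $k$, Artin approximation~\cite{Art} gives a $\C[z]$-homomorphism $S\to\oO'$ which agrees with the inclusion modulo $\mathfrak{m}^k$. By base change we obtain $Y'^{\pm}\to Z'$, $g'$ and $h'$ over $\oO'$. They agree with the original data modulo $\mathfrak{m}^k$.

We take $k\ge2$ larger than the order of $h$ at every point of the closed fibers of $Y^{\pm}$. At a closed point, $Y'^{\pm}$ has embedding dimension $n$. It has dimension at least $n$ by Krull's theorem. So it is regular, and it is irreducible because its closed fiber is connected. By the choice of $k$, the function $h'$ is not zero on it.

Thus $Y'^{\pm}$ map birationally onto the same component of $Z'$. We replace $Z'$ by the normalization of this component. It has a single closed point, over which the reduced fibers are the original ones.

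The restrictions to these fibers of the cotangent bundles, and of the differentials of $g'$, depend only on the data modulo $\mathfrak{m}^2$. So the sets $F^{\pm}$ are unchanged, and $\mp K_{Y'^{\pm}}$ are relatively ample. The fiber in $Y'^+$ still has positive dimension. Spreading out over an \'etale neighborhood of $0\in\A^n$ gives the required algebraic flip.
\end{proof}

\end{document}
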